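\documentclass[notitlepage,11pt,a4paper]{scrartcl}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{main}[theo]{Main Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{df}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\p}[1]{\mathsf{P}_{#1}}
\newcommand{\tr}[1]{\mathsf{t}_{#1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\parindent0pt
\parskip4pt
\title{The relations between projection functors are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the monoids generated by the projection functors of the simple modules of finite dimensional algebras. We show that their relations encode the existence of finite dimensional representations of any finitely presented ring. Hence, over every field, it is undecidable whether given relations imply a further one, and whether a given finite monoid occurs at all. Both problems are undecidable already for two simple modules. Every finite $0$-Hecke monoid occurs, including the non-crystallographic ones, but a certain Hecke--Kiselman monoid with four generators does not. For projection functors of arbitrary modules we solve both problems.
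\end{abstract}

\section{Introduction}
Torsion pairs and perpendicular categories are standard means of cutting a module category into smaller pieces, see \cite{GL}. The basic step in their construction is to factor out a trace. Let $A$ be a finite dimensional algebra over a field $k$. All modules are finite dimensional right modules. For modules $U$ and $M$ let $\tr{U}M$ be the sum of the images of all homomorphisms $U\to M$. The functor $\p{U}\colon M\mapsto M/\tr{U}M$ is the \emph{projection functor} of $U$. Grensing \cite{Gr} asked for the relations between these functors. She introduced the monoid $\pi_A$ generated, up to natural isomorphism, by the projection functors of the simple modules.

This monoid has been determined for several families of algebras. For path algebras of certain trees it is a Hecke--Kiselman monoid in the sense of \cite{GM}, and Grensing conjectured the same for all acyclic quivers \cite{Gr}; see also \cite{GrM1,GrM2}. Moreover $\pi_A$ is the monoid generated by the maximal ideals of $A$ (Lemma \ref{ideals}). So for preprojective algebras and their symmetrizable versions it is the $0$-Hecke monoid of the Weyl group \cite{IR,BIRS,Mi,FG}. In each of these cases relations between two generators suffice, and the answer is independent of $k$. We show that the general question has no algorithmic answer.

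Let $X$ be a finite set and $X^*$ the free monoid on $X$. Suppose that the simple modules $S_x$ of $A$ are indexed by $X$. For $w=x_1\ldots x_m\in X^*$ we put $\p{w}=\p{S_{x_1}}\circ\ldots\circ\p{S_{x_m}}$. We say that $A$ \emph{satisfies} the relation $u=v$ if $\p{u}\cong\p{v}$. A set $R$ of relations \emph{forces} $u=v$ over $k$ if every finite dimensional $k$-algebra satisfying $R$ satisfies $u=v$. A \emph{representation} of a ring over $k$ is a unital action by $k$-linear maps on a non-zero finite dimensional $k$-space.

\begin{main}\label{main}
From a finite presentation of a ring $\Lambda$ one can compute a finite set $X$, a finite set $R$ of relations over $X$ and a word $w\in X^*$ such that, for every field $k$, the following are equivalent:
\begin{itemize}
\item[(a)] $\Lambda$ has a representation over $k$.
\item[(b)] There is a finite dimensional $k$-algebra $A$ which satisfies $R$ and has $\p{w}\neq0$.
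\end{itemize}
One can arrange that $X$ has two elements. Alternatively one can arrange that $A$ in (b) may be chosen as a quotient of the path algebra of an acyclic quiver, with $(\rad A)^6=0$.
\end{main}

\begin{cor}\label{undec}
Let $k$ be any field.
\begin{itemize}
\item[(a)] No algorithm decides whether a finite set of relations in two letters forces a given relation over $k$.
\item[(b)] No algorithm decides, from its multiplication table, whether a finite monoid with two generators is isomorphic to $\pi_A$ for some finite dimensional $k$-algebra $A$.
\item[(c)] No algorithm decides whether a finite monoid is isomorphic to $\pi_A$ for some quotient $A$ of the path algebra of an acyclic quiver over $k$.
\end{itemize}
\end{cor}

The number two is optimal, since for an algebra with one simple module $\pi_A$ records only the Loewy length. The class of monoids $\pi_A$ also depends on the field:

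\begin{cor}\label{char}
For every prime $p$ there is a finite monoid which is of the form $\pi_A$ precisely over the fields of characteristic $p$. There is a finite monoid which is of this form in infinitely many characteristics, but not in characteristic $0$.
\end{cor}

The mechanism is as follows. A relation can express that one space of paths lies in the sum of two others. For paths ending in a fixed vertex this prescribes sums in a configuration of subspaces. For paths starting there it prescribes, by duality, intersections. The two kinds of conditions together encode ring equations. Section 2 translates relations into statements on paths, section 3 treats subspaces, and section 4 contains the proofs of the results above.

In section 5 we return to relations between two generators. Recall that the Hecke--Kiselman monoid of a graph with oriented and unoriented edges has one idempotent generator for each vertex. Its relations are $st=ts$ for non-adjacent vertices, $sts=tst$ for an unoriented edge, and $sts=tst=st$ for an arrow $s\to t$. The examples above suggest that all finite monoids of this kind should be of the form $\pi_A$. This is false, although the $0$-Hecke case extends beyond Weyl groups.

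\begin{theo}\label{hecke}
Let $k$ be any field.
\begin{itemize}
\item[(a)] The $0$-Hecke monoid of every finite Coxeter group, including the types $H_3$, $H_4$ and $I_2(m)$, is isomorphic to $\pi_A$ for some finite dimensional $k$-algebra $A$.
\item[(b)] Let $\Theta$ be the graph of type $D_4$ with arrows $a\to x\to b$ and an unoriented edge between $x$ and $y$. Its Hecke--Kiselman relations force
\[ x\,yxbaxy=yxbaxy. \]
This relation fails in the Hecke--Kiselman monoid of $\Theta$. Hence that monoid is not of the form $\pi_A$.
\end{itemize}
\end{theo}

Finally, in section 6, we allow arbitrary modules in place of the simple ones. Then the obstructions disappear. We call a monoid \emph{positively ordered} if it carries a partial order which is compatible with the multiplication and has $1$ as its least element. We write $u\preceq_R v$ if $v$ arises from $u$ by repeatedly inserting letters and applying relations from $R$.

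\begin{theo}\label{arbitrary}
Let $k$ be any field.
\begin{itemize}
\item[(a)] A finite monoid is generated by projection functors of modules over some finite dimensional $k$-algebra if and only if it can be positively ordered.
\item[(b)] Every family $(\p{U_x})_{x\in X}$ of projection functors satisfying $R$ satisfies $u=v$ if and only if $u\preceq_R v\preceq_R u$. For finite $R$ this is decidable.
\end{itemize}
\end{theo}

We do not address Grensing's conjecture on path algebras, and we do not classify the graphs for which the phenomenon of Theorem \ref{hecke}(b) occurs.

\section{Relations}
Let $J$ be the radical of $A$ and $I_x$ the annihilator of $S_x$. For $w=x_1\ldots x_m$ we put $I_w=I_{x_1}\cdots I_{x_m}$. For an ideal $I$ let $\ann_M(I)=\{m\in M\mid mI=0\}$. The following dictionary is standard, compare \cite{GrM2}.

\begin{lem}\label{ideals}
For ideals $I$ and $I'$ we have $\p{A/I}\circ\p{A/I'}\cong\p{A/II'}$, and $\p{A/I}\cong\p{A/I'}$ holds only if $I=I'$. In particular $\p{w}\mapsto I_w$ identifies $\pi_A$ with the monoid generated by the ideals $I_x$. These ideals form its unique minimal generating set.
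\end{lem}
\begin{proof}
We have $\tr{A/I}M=\ann_M(I)$. So the kernel of $M\to\p{A/I}\p{A/I'}M$ consists of the $m$ with $mI\subseteq\ann_M(I')$, and equals $\ann_M(II')$. Further $\p{A/I}(A/I')=0$ holds if and only if $I\subseteq I'$. Since $\p{S_x}=\p{A/I_x}$, all claims but the last follow.

Maximal ideals are prime. So a letter $z$ occurs in $w$ if and only if $I_w\subseteq I_z$. If $I_x=I_{w_1}\cdots I_{w_r}$ with non-empty words $w_i$, then $w_1$ is therefore a power of $x$, and $I_x\subseteq I_{w_1}\subseteq I_x$. Thus every generating set contains $I_x$.
\end{proof}

By Nakayama's lemma $I_w=0$ holds if and only if $I_{wx}=I_w$ for all $x\in X$. We use ``$w=0$'' as an abbreviation for these finitely many relations.

We write $p\leq w$ if $p$ is a subword of $w$, that is, if $p$ arises from $w$ by deleting letters. We then also say that $w$ \emph{contains} $p$. Choose orthogonal idempotents $e_x$ with sum $1$ which lift the central primitive idempotents of $A/J$. For a non-empty word $p=z_1\ldots z_r$ we define the ideal
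\[ K_p=Ae_{z_1}Je_{z_2}J\cdots Je_{z_r}A. \]
Clearly we have
\begin{equation}\label{K}
K_{pq}=K_pJK_q,\qquad\text{and}\qquad K_q\subseteq K_p\ \text{ if }p\leq q.
\end{equation}

\begin{prop}\label{formula}
For every word $w$ we have $I_w=\sum_{p\not\leq w}K_p$.
\end{prop}
\begin{proof}
For the empty word the sum contains all $e_z$, so it equals $A$. Assume the formula for $w$. From $I_x=Ae_xJ+\sum_{y\neq x}Ae_yA$ we get
\[ I_{xw}=\sum_{p\not\leq w}\Bigl(Ae_xJK_p+\sum_{y\neq x}Ae_yK_p\Bigr). \]
Here $Ae_xJK_p=K_{xp}$. If $p$ starts with $y$, then $Ae_yK_p=K_p$. Otherwise $Ae_yK_p=K_{yp}$, since $e_yAe_z=e_yJe_z$ for $y\neq z$. None of the words obtained in this way is a subword of $xw$. Conversely let $q\not\leq xw$. Then either $q=xp$ with $p\not\leq w$, or $q$ starts with some $y\neq x$ and $q\not\leq w$. In both cases $K_q$ occurs in the sum.
\end{proof}

We draw an arrow $z\to z'$ if $e_zJe_{z'}\not\subseteq J^2$. A word is a \emph{walk} if there is an arrow from each of its letters to the next one.

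\begin{cor}\label{walks}
(a)\quad If $A$ satisfies $u=v$, and $zz'\leq u$ but $zz'\not\leq v$, then there is no arrow $z\to z'$.

(b)\quad The space $e_zI_we_{z'}$ lies in the sum of the $K_p$, where $p\not\leq w$ is a walk from $z$ to $z'$. In particular it suffices to sum over walks in Proposition \ref{formula}.
\end{cor}
\begin{proof}
(a) We have $e_zJe_{z'}\subseteq I_v=I_u\subseteq I_zI_{z'}$ and $e_zI_zI_{z'}e_{z'}\subseteq J^2$.

(b) We have $e_zK_p\subseteq K_{zp}$ unless $p$ starts with $z$, and similarly at the other end. So it suffices to use words from $z$ to $z'$. If two consecutive letters $s,s'$ of $p$ are not joined by an arrow, then $e_sJe_{s'}=\sum_y e_sJe_yJe_{s'}$. In that case we replace $p$ by the words obtained by inserting one letter there. The process ends since $J$ is nilpotent.
\end{proof}

The algebras we construct arise by gluing vertices. Let $B$ be a quotient of a path algebra $kQ$ by an admissible ideal, with paths composed from left to right. A \emph{colouring} is a surjection $Q_0\to X$. Let $e_x$ be the sum of the vertex idempotents of colour $x$. The \emph{glued algebra} is the subalgebra
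\[ A=\bigoplus_{x\in X}ke_x\oplus\rad B. \]
Its radical is $\rad B$ and its simple modules are indexed by $X$. The \emph{colour word} of a path lists the colours of its vertices.

\begin{cor}\label{glue}
In the glued algebra, $I_w$ is spanned by the $e_x$ with $x$ not occurring in $w$ and by the paths of positive length whose colour word is not a subword of $w$.
\end{cor}
\begin{proof}
The ideal $K_p$ is spanned by the paths of positive length whose colour word contains $p$, together with $e_p$ if $p$ is a letter. Now apply Proposition \ref{formula}.
\end{proof}

\section{Systems of subspaces}
The material of this section is known. The first lemma is the coordinatization of von Staudt and von Neumann \cite{vN}. Herrmann, Tsukamoto and Ziegler \cite{HTZ} combined it with the theorem of Bridson and Wilton to obtain undecidability for lattices of subspaces; see \cite{KY} for a related result on matroids. We give proofs since we need conditions of a particular shape.

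\begin{df}
A system consists of a finite set $D$, a list of conditions $a\leq b+d$, and a list of conditions $b\perp d$, with $a,b,d\in D$. One condition $o_1\perp o_2$ is distinguished. A solution over $k$ is a finite dimensional $k$-space $V$ with subspaces $V_a$ for $a\in D$ such that
\[ V_a\subseteq V_b+V_d\ \text{ if }a\leq b+d,\qquad V_b\cap V_d=0\ \text{ if }b\perp d,\qquad V_{o_1}\neq0. \]
\end{df}

\begin{lem}\label{staudt}
From a finite presentation of a ring $\Lambda$ one can compute a system which has a solution over a field $k$ if and only if $\Lambda$ has a representation over $k$.
\end{lem}
\begin{proof}
We introduce generators for all intermediate results of the relations. So we may assume that there is a generator $e$ with the relation $e=1$, and that all other relations have the form $g=g'g''$ or $g=g'+g''$ for generators $g,g',g''$.

The set $D$ consists of symbols $1,2,3,23$, of symbols $g_{12},g_{13},g_{23}$ for each generator $g$, and of one symbol $h$ for each additive relation. The conditions are:
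\begin{itemize}
\item[(1)] $2\leq 23+23$, \ $3\leq 23+23$, \ $23\leq 2+3$, \ $2\perp3$, and the distinguished condition $1\perp 23$.
\item[(2)] $g_{ij}\leq i+j$, \ $i\leq g_{ij}+j$ \ and \ $g_{ij}\perp j$ for all $g$ and $i<j$. Moreover $j\leq e_{ij}+i$ and $e_{ij}\perp i$.
\item[(3)] $g_{13}\leq g_{12}+e_{23}$ \ and \ $g_{13}\leq e_{12}+g_{23}$ for all $g$.
\item[(4)] $g_{13}\leq g'_{12}+g''_{23}$ for each relation $g=g'g''$.
\item[(5)] $1\leq h+23$, \ $h\leq g'_{12}+3$, \ $h\leq g''_{13}+2$ \ and \ $h\leq g_{13}+e_{23}$ for each relation $g=g'+g''$ and its symbol $h$.
\end{itemize}
Consider a solution. By (1) the sum $V_1+V_2+V_3$ is direct. By (2) the subspace attached to $g_{ij}$ is the graph $\{v-v\varphi^g_{ij}\mid v\in V_i\}$ of a linear map $\varphi^g_{ij}\colon V_i\to V_j$, and the maps $\varphi^e_{ij}$ are bijective. The graph of $\chi\colon V_1\to V_3$ lies in the sum of the graphs of $\varphi\colon V_1\to V_2$ and $\psi\colon V_2\to V_3$ if and only if $\chi=\varphi\psi$. By (3) we can therefore identify $V_1$, $V_2$ and $V_3$ by means of the $\varphi^e_{ij}$, and then the three maps $\varphi^g_{ij}$ become one endomorphism $g$ of $V_1\neq0$.

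The multiplicative relations hold by (4). For $v\in V_1$ the first three conditions in (5) show that $V_h$ contains $(v,-vg',-vg'')$. The fourth one then gives $vg=vg'+vg''$. So $V_1$ is a representation of $\Lambda$.

Conversely let $Y$ be a representation. In $V=Y^3$ take the coordinate subspaces, the graphs as above, and $V_h=\{(v,-vg',-vg'')\mid v\in Y\}$. This is a solution.
\end{proof}

\begin{lem}\label{rings}
For no field $k$ is there an algorithm deciding whether a finitely presented ring has a representation over $k$.
\end{lem}
\begin{proof}
By \cite{BW} no algorithm decides whether a finitely presented group $G$ has a non-trivial finite quotient. The abelianization is computable, and if it is non-trivial the answer is yes. So the problem is undecidable for perfect groups. Let $G$ be perfect with generators $g_i$. We adjoin non-commuting generators $h_i$ to $\mathbb{Z}G$ and impose $\sum_i h_i(g_i-1)=1$. Call this ring $\Lambda$.

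On a representation of $\Lambda$ the group $G$ acts non-trivially. Finitely generated linear groups are residually finite \cite{Ma}, so $G$ has a non-trivial finite quotient. Conversely such a quotient $F$ is perfect, hence not nilpotent. So it does not act unipotently on $kF$, and there is a non-trivial simple $kF$-module $Y$. The non-zero submodule $\sum_i Y(g_i-1)$ equals $Y$. A linear section of the resulting surjection $\bigoplus_i Y\to Y$ provides the operators $h_i$.
\end{proof}

\section{Proof of the Main Theorem \ref{main}}
By Lemma \ref{staudt} we may start from a system on a set $D$. Let $D'=\{a'\mid a\in D\}$ be a disjoint copy of $D$. By a \emph{triple} we mean
\[ (a,b,d)\ \text{ with }a\leq b+d,\qquad\text{or}\qquad (a',b',d')\ \text{ with }a\in D\text{ and }b\perp d. \]
For a solution let $V_{a'}\subseteq V^*$ be the annihilator of $V_a$. If $b\perp d$, then $V_{b'}+V_{d'}=V^*$. Hence
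\begin{equation}\label{triple}
V_a\subseteq V_b+V_d\quad\text{for every triple }(a,b,d)\text{ of either kind.}
\end{equation}

\subsection{Codes}
We give one argument for both versions of the theorem. The \emph{shape quiver} consists of three parts. For each $a\in D$ there is a directed chain from a vertex $s$ to a vertex $m$. There is one chain from $m$ to a vertex $m'$, which we call the \emph{bridge}. For each $a'\in D'$ there is a chain from $m'$ to a vertex $t$. The chains are disjoint apart from their ends. Those indexed by $D\cup D'$ all have the same number of arrows, at least two.

Suppose that the shape quiver is coloured by $X$. Let $p_c$ be the colour word of the chain $c\in D\cup D'$. Let $r$ be the possibly empty word formed by the colours of the inner vertices of the bridge. The paths from $s$ to $t$ have the colour words
\[ f_{ab}=p_a\,r\,p_{b'}\qquad(a,b\in D). \]
Let $N$ be their common length.

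\begin{df}
A code consists of a coloured shape quiver, finite sets $\cN$ and $\cT$ of non-empty words, and words $u_B$ for all subsets $B$ of $D$ or of $D'$, such that the following conditions hold:
\begin{itemize}
\item[(C1)] The words $f_{ab}$ are pairwise distinct and contain no word from $\cN$. Every word with more than $N$ letters contains a word from $\cN$.
\item[(C2)] For $q\in\cT$ and $c\in D\cup D'$ the words $q\,r\,p_c$ and $p_c\,r\,q$ contain words from $\cN$.
\item[(C3)] Every letter occurs in $u_B$, and $p_c\not\leq u_B$ for $c\in B$. Every word $p\not\leq u_B$ contains some $p_c$ with $c\in B$ or a word from $\cN\cup\cT$.
\item[(C4)] We have $u_{B\cup\{c\}}\leq u_B$. A path whose colour word is a subword of $u_B$, but not of $u_{B\cup\{c\}}$, runs through the whole chain $c$.
\end{itemize}
\end{df}

We fix a code. For $z\in X$ let $\theta_z$ be a word over $X\setminus\{z\}$ which contains all words over $X\setminus\{z\}$ with at most $N$ letters. For $p=z_1\ldots z_n$ we put
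\[ w_p=\theta_{z_1}\,z_1\,\theta_{z_2}\,z_2\ldots z_{n-1}\,\theta_{z_n}. \]
Matching letters from the left shows that $p\not\leq w_p$, and that $w_p$ contains every word with at most $N$ letters which does not contain $p$. So Proposition \ref{formula} gives
\begin{equation}\label{wp}
K_p\subseteq I_{w_p},\quad\text{with equality if $K_q=0$ for all $q$ with more than $N$ letters.}
\end{equation}
The set $R$ consists of the following relations:
\begin{itemize}
\item[(R1)] $w_p=0$ for all $p\in\cN$ and for all $p=f_{aa}$ with $a\in D$.
\item[(R2)] $u_{\{a,b,d\}}=u_{\{b,d\}}$ for all triples $(a,b,d)$.
\end{itemize}
Finally let $w=w_p$ for $p=f_{o_1o_2}$.

\begin{prop}\label{equiv}
The system has a solution over $k$ if and only if some finite dimensional $k$-algebra satisfies $R$ and has $I_w\neq0$.
\end{prop}
\begin{proof}
\emph{From an algebra to a solution.} Let $A$ satisfy $R$, with $I_w\neq0$. By (R1) and \eqref{wp} we have $K_p=0$ for $p\in\cN$ and for $p=f_{aa}$. By (C1) equality holds in \eqref{wp}, so $K_{f_{o_1o_2}}\neq0$.

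Put $Z=JK_rJ$, or $Z=J$ if $r$ is empty. We define ideals
\[ L_a=K_{p_a}Z,\qquad L'_a=K_{p_{a'}}\qquad(a\in D),\qquad\qquad T=\sum_{q\in\cT}K_q. \]
By \eqref{K} we have $L_aL'_b=K_{f_{ab}}$. Together with (C2) this gives
\begin{equation}\label{orth}
L_aL'_a=0,\qquad L_{o_1}L'_{o_2}\neq0,\qquad L_aT=0,\qquad TZL'_a=0.
\end{equation}
For a triple $(a,b,d)$, Proposition \ref{formula}, (C3) and (R2) yield
\[ K_{p_a}\subseteq I_{u_{\{a,b,d\}}}=I_{u_{\{b,d\}}}\subseteq K_{p_b}+K_{p_d}+T. \]
For the two kinds of triples we obtain
\begin{align}
L_a&\subseteq L_b+L_d+TZ&&\text{if }a\leq b+d,\label{join}\\
L'_a&\subseteq L'_b+L'_d+T&&\text{if }a\in D\text{ and }b\perp d.\label{meet}
\end{align}
Now let $H=\{h\in A\mid hL'_a=0\text{ for all }a\in D\}$. Put $V=A/H$, and let $V_a$ be the image of $L_a$ in $V$. By \eqref{orth} we have $V_{o_1}\neq0$ and $TZ\subseteq H$. So \eqref{join} gives $V_a\subseteq V_b+V_d$ whenever $a\leq b+d$.

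Let $b\perp d$. An element of $V_b\cap V_d$ is represented by some $h\in L_b\cap(L_d+H)$. By \eqref{orth} we have $hL'_b=hL'_d=hT=0$. Hence $h\in H$ by \eqref{meet}. Thus $V_b\cap V_d=0$, and we have a solution.

\emph{From a solution to an algebra.} Choose a basis of $V_c$ for each $c\in D\cup D'$. In the shape quiver we replace the first arrow of the chain $c$ by parallel arrows indexed by this basis. Let $Q$ be the resulting acyclic quiver. Each path from $s$ to $m$ is now labelled by a vector of $V$, and each path from $m'$ to $t$ by a vector of $V^*$. We factor out the admissible ideal generated by the following elements:
\begin{itemize}
\item the linear combinations of paths from $s$ to $m$ for which the same combination of the labels is $0$ in $V$,
\item the linear combinations of paths from $m'$ to $t$ for which the same combination of the labels is $0$ in $V^*$,
\item the paths from $s$ to $t$ through the chains $a$ and $a'$, for all $a\in D$.
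\end{itemize}
Let $A$ be the glued algebra of this quotient. We compute its ideals by Corollary \ref{glue}.

Every path has at most $N$ vertices. So equality holds in \eqref{wp}. By (C1) no colour word contains a word from $\cN$. A colour word containing $f_{aa}$ equals $f_{aa}$ and belongs to a path which was factored out. Hence (R1) holds.

Let $(a,b,d)$ be a triple, $u=u_{\{a,b,d\}}$ and $v=u_{\{b,d\}}$. We have $I_v\subseteq I_u$ since $u\leq v$. For the other inclusion consider a path whose colour word is a subword of $v$ but not of $u$. By (C4) it runs through the chain $a$. By \eqref{triple} it equals, in $A$, a linear combination of paths through the chains $b$ and $d$. Their colour words contain $p_b$ or $p_d$, so they lie in $I_v$ by (C3). Hence (R2) holds.

Finally consider the linear form on $kQ$ which sends a path from $s$ to $t$ with labels $v\in V$ and $\varphi\in V^*$ to $\varphi(v)$, and all other paths to $0$. It vanishes on the ideal which we factored out. Since $V_{o_1}\neq0$ and $V_{o_1}\cap V_{o_2}=0$, it is non-zero on some path through the chains $o_1$ and $o_2'$. Hence $I_w=K_{f_{o_1o_2}}\neq0$.
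\end{proof}

To prove the Main Theorem it remains to exhibit two codes.

\subsection{Acyclic quivers}
Let the chains be $s\to a\to m$ and $m'\to a'\to t$, and let the bridge be a single arrow. We colour each vertex by itself. So $r$ is empty and $N=6$. The letters lie on the six levels
\[ s<D<m<m'<D'<t. \]
Let $\cN$ consist of the words $zz'$ in which the level of $z'$ is not greater than that of $z$, and let $\cT=\emptyset$. We read subsets of $D$ and $D'$ as words, using a fixed order, and put
\begin{align*}
u_B&=D\;s\;(D\setminus B)\;m\;D\;m'\;D'\;t&&\text{for }B\subseteq D,\\
u_B&=s\;D\;m\;D'\;m'\;(D'\setminus B)\;t\;D'&&\text{for }B\subseteq D'.
\end{align*}
Conditions (C1) and (C2) are clear. The words which avoid $\cN$ are those with strictly increasing levels. Let $B\subseteq D$, and let $p$ be such a word with a letter $c\in B$. If $s$ is missing from $p$, we can use the first occurrence of $c$ in $u_B$. If $m$ is missing, we can use the last one. So a word with increasing levels fails to be a subword of $u_B$ precisely if it contains $p_c=s\,c\,m$ for some $c\in B$. The case $B\subseteq D'$ is symmetric. This proves (C3) and (C4).

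No vertices are glued here. So the algebra constructed in Proposition \ref{equiv} is a quotient of the path algebra of an acyclic quiver, and $J^6=0$.

\subsection{Two simple modules}
Let $X=\{x,y\}$ and $\ell=4|D|+2$. We identify $D\cup D'$ with the even numbers $2,4,\ldots,\ell-2$. We choose the shape quiver and its colouring such that
\[ p_c=x^c\,y\,x^{\ell-c}\qquad\text{and}\qquad r=y^\ell. \]
So $f_{ab}$ has $2\ell$ letters $x$ and $\ell+2$ letters $y$. We put
\[ \cN=\{x^{2\ell+1},\,y^{\ell+3}\},\qquad\cT=\{x^{\ell+1},\,yy\},\qquad u_B=y^\ell\,u_B^\circ\,y^\ell, \]
where
\[ u_B^\circ=x\,y^{\varepsilon_1}\,x\,y^{\varepsilon_2}\ldots y^{\varepsilon_{\ell-1}}\,x,\qquad \varepsilon_i=\begin{cases}0&\text{if }i\in B,\\ 1&\text{otherwise.}\end{cases} \]
Conditions (C1) and (C2) follow by counting letters.

For (C3) consider a word which avoids $\cT$. It is either $x^\alpha$ with $\alpha\leq\ell$, which is a subword of $u_B$, or $x^\alpha yx^\beta$ with $\alpha+\beta\leq\ell$. The word $u_B$ has exactly $\ell$ letters $x$. So $x^\alpha yx^\beta\leq u_B$ holds if and only if some integer $i$ with $\alpha\leq i\leq\ell-\beta$ lies outside $B$. If $\alpha+\beta<\ell$, an odd $i$ is available. Hence the only exceptions are the words $p_c$ with $c\in B$.

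For (C4) consider a path whose colour word $q$ is a subword of $u_B$ but not of $u_{B\cup\{c\}}$. There are fewer than $\ell$ letters $y$ in $u_B^\circ$, so $q$ does not contain $xy^\ell x$. Thus the path does not cross the whole bridge. It follows that $q=q_0y^\gamma$ or $q=y^\gamma q_0$ with $\gamma\leq\ell$, where $q_0$ is the colour word of a possibly empty segment of some chain $d$. We must have $q_0\not\leq u_{B\cup\{c\}}^\circ$. A proper segment of the chain $d$ does embed in $u_{B\cup\{c\}}^\circ$: if it has a letter $y$, we can place it at one of the odd positions $d-1$ and $d+1$. So the path runs through the whole chain $d$, and $d\in B\cup\{c\}$. Since $q\leq u_B$, we get $d=c$.

This completes the proof of the Main Theorem. \qed

\subsection{Proof of the Corollaries \ref{undec} and \ref{char}}
Corollary \ref{undec}(a) follows from the Main Theorem and Lemma \ref{rings}: the set $R$ forces the relations $w=0$ over $k$ if and only if $\Lambda$ has no representation over $k$.

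For the other statements let $F$ be the quotient of $X^*$ in which two words are identified if they have the same subwords with at most $N$ letters. This monoid is finite and computable. If $A$ satisfies $R$, then $K_q=0$ for all longer words $q$. So $\pi_A$ is a quotient of $F$ by Proposition \ref{formula}.

We can list all quotients of $F$ in which $R$ holds, $w=0$ fails, and the letters have distinct images forming a minimal generating set. By Lemma \ref{ideals} an isomorphism from such a quotient to some $\pi_A$ maps the letters bijectively to the projection functors of the simple modules. Thus $\Lambda$ has a representation over $k$ if and only if some monoid in this finite list is of the form $\pi_A$ over $k$. The code with two letters now gives (b), and the acyclic code gives (c).

For $\Lambda=\mathbb{F}_p$ let $A$ be the glued algebra constructed over $\mathbb{F}_p$. By Corollary \ref{glue} extending scalars does not change $\pi_A$. On the other hand $\pi_A$ belongs to the list, so it occurs only in characteristic $p$.

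The ring $\mathbb{Z}\langle g,h\rangle/(gh-hg-1)$ has a representation over $\mathbb{F}_p$ for every prime $p$, given by multiplication and differentiation on $\mathbb{F}_p[z]/(z^p)$. Taking traces shows that it has none in characteristic $0$. One monoid in its finite list must therefore occur for infinitely many $p$, and none occurs in characteristic $0$. \qed

\section{$\mathbf{0}$-Hecke monoids and Hecke--Kiselman monoids}
\subsection{Proof of Theorem \ref{hecke}(a)}
We use two known results.

First, let $\Delta$ be a disjoint union of simply laced Dynkin diagrams, with Weyl group $W_\Delta$ and preprojective algebra $\Pi$. The maximal ideals of $\Pi$ are idempotent and satisfy the braid relations, and their products along reduced words give a bijection from $W_\Delta$ onto the monoid they generate \cite{Mi}. So $\pi_\Pi$ is the $0$-Hecke monoid of $W_\Delta$. This holds over any field, since equality of ideals can be tested over its algebraic closure.

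Second, let $W$ be a finite Coxeter group with set $X$ of simple reflections. There is a diagram $\Delta$ as above with a colouring by $X$, in which adjacent vertices have different colours, with the following property. Let $\tilde w$ arise from $w\in X^*$ by replacing each letter by the list of the vertices of that colour. Then $w\mapsto\tilde w$ induces an injective homomorphism $W\to W_\Delta$ and sends reduced words to reduced words \cite{Lu,Cr}. The relevant pairs are
\[ B_n\to A_{2n-1},\quad F_4\to E_6,\quad H_3\to D_6,\quad H_4\to E_8,\quad I_2(m)\to A_{m-1}. \]
In the $0$-Hecke monoid of $W_\Delta$ the elements $\tilde x$ are idempotent. They satisfy the braid relations of $W$, since both sides become reduced words for the same element. So $w\mapsto\tilde w$ induces an embedding of $0$-Hecke monoids as well.

Let $A$ be the glued algebra of $\Pi$ for this colouring. Consecutive vertices of a path have different colours. So its sequence of vertices is a subword of $\tilde w$ if and only if its colour word is a subword of $w$. We apply Corollary \ref{glue} to $A$ and to $\Pi$. It shows that $I_w\subseteq A$ and $I_{\tilde w}\subseteq\Pi$ have the same intersection with $\rad A=\rad\Pi$. Each of the two ideals is equivalent to the datum of this intersection together with the set of letters of $w$. Hence $I_u=I_v$ holds in $A$ if and only if $I_{\tilde u}=I_{\tilde v}$ holds in $\Pi$. So $\pi_A$ is the $0$-Hecke monoid of $W$. \qed

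\subsection{Proof of Theorem \ref{hecke}(b)}
Put $v=yxbaxy$, and let $A$ satisfy the Hecke--Kiselman relations of $\Theta$. By Corollary \ref{walks}(a) the only possible arrows are
\[ a\to x,\qquad x\to b,\qquad x\to y,\qquad y\to x. \]
So every walk from $x$ to $x$ alternates between $x$ and $y$. Corollary \ref{walks}(b) gives
\[ e_xJe_yJe_x\subseteq e_xI_{yxy}e_x=e_xI_{xyx}e_x\subseteq K_{xyxyx}\subseteq JK_{xyx}. \]
Hence $K_{xyx}=0$ by Nakayama's lemma, and likewise $K_{yxy}=0$. A walk $p$ with $K_p\neq0$ is therefore a segment of $axb$, $axy$ or $yxb$. Both $v$ and $xv$ contain all of these segments except $axb$. Thus $I_v=K_{axb}=I_{xv}$.

To separate $v$ from $xv$ in the Hecke--Kiselman monoid, let $\mathcal{L}$ be the set of words with at least one of the following properties:
\begin{itemize}
\item[(A)] There are two occurrences of $x$ with a $y$ between them, with some $a$ before the second one and some $b$ after the first one.
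\item[(B)] There is an occurrence of $x$ with $a$ and $y$ before it, and with $b$ and $y$ after it.
\end{itemize}
Then $xv$ satisfies (A), while $v\notin\mathcal{L}$. We show that the defining relations preserve $\mathcal{L}$.

Each of (A) and (B) is preserved by inserting letters, by contracting a square $zz$ to $z$, and by interchanging two neighbouring letters from $\{a,b,y\}$. Each is also preserved by the moves $xa\mapsto ax$ and $bx\mapsto xb$. These operations generate all defining relations in both directions, apart from $xyx=yxy$.

Suppose that a segment $xyx$ is replaced by $yxy$. If a witness for (A) uses both of its letters $x$, the new $x$ is a witness for (B). If a witness for (A) or (B) uses one of them, we use the new $x$ instead. Suppose that $yxy$ is replaced by $xyx$. If its letter $x$ is a witness for (B), the two new letters $x$ form a witness for (A). If it is the first or the second $x$ of a witness for (A), we use the first or the second new $x$ respectively. In both directions, witnesses which use no $x$ of the segment survive, since the segment still contains a $y$.

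So $v\neq xv$ in the Hecke--Kiselman monoid. Its four generators form a minimal generating set, since the relations preserve the set of letters of a word. By Lemma \ref{ideals} an isomorphism onto some $\pi_A$ would map them to the projection functors of the simple modules. This contradicts $I_v=I_{xv}$. \qed

\section{Projection functors of arbitrary modules}
The construction below is a linear version of Zaretskii's representation of ordered semigroups by binary relations \cite{Za}. Deducing decidability from Higman's lemma is a familiar method for ordered algebraic structures, see \cite{BvA}.

\begin{proof}[Proof of Theorem \ref{arbitrary}(a)]
A composite $\mathsf{F}$ of projection functors has the form $M\mapsto M/\tr{\mathsf{F}}M$ for a subfunctor $\tr{\mathsf{F}}$ of the identity. We claim that $\tr{\mathsf{F}}$ depends only on the isomorphism class of $\mathsf{F}$. An isomorphism $\mathsf{F}\to\mathsf{G}$ gives a natural transformation $\eta\colon\mathrm{id}\to\mathsf{G}$ with kernel $\tr{\mathsf{F}}$. If $z\in A$ represents $\eta_A(1)$, then $\eta_M(m)=mz+\tr{\mathsf{G}}M$ by naturality. Hence $\tr{\mathsf{G}}\subseteq\tr{\mathsf{F}}$, and the claim follows by symmetry.

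We order the isomorphism classes by inclusion of these subfunctors. The identity is the least element. The submodule $\tr{\mathsf{F}\circ\mathsf{G}}M$ is the preimage of $\tr{\mathsf{F}}(M/\tr{\mathsf{G}}M)$. It grows with $\tr{\mathsf{F}}$, and it grows with $\tr{\mathsf{G}}$ because $\tr{\mathsf{F}}$ is a subfunctor. So every monoid of projection functors is positively ordered.

Conversely let $\mathsf{M}$ be a finite positively ordered monoid. Let $A$ be the incidence algebra of the poset $\mathsf{M}$. It has a basis of pairs $(m,m')$ with $m\leq m'$, and $(m,m')(m',m'')=(m,m'')$. For $n\in\mathsf{M}$ let $I(n)$ be the span of the pairs with $mn\leq m'$. This is an ideal, and $I(1)=A$. Compatibility of the order gives $I(n)I(n')\subseteq I(nn')$. If $mnn'\leq m''$, then
\[ (m,m'')=(m,mn)(mn,m'')\in I(n)I(n'). \]
So $I(n)I(n')=I(nn')$. Moreover $(1,n')\in I(n)$ holds if and only if $n\leq n'$, so the ideals $I(n)$ are distinct. By Lemma \ref{ideals} the map $n\mapsto\p{A/I(n)}$ is an embedding of monoids.
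\end{proof}

\begin{proof}[Proof of Theorem \ref{arbitrary}(b)]
If $u\preceq_Rv$, then $u\leq v$ holds in every positively ordered monoid satisfying $R$. By the previous proof the condition is therefore sufficient.

Suppose that $u\not\preceq_Rv$. The set $\mathcal{L}=\{w\mid u\preceq_Rw\}$ is closed under inserting letters. By Higman's lemma \cite{Hi} it has finitely many minimal elements for the subword order, so it is a regular language. We preorder $X^*$ by declaring $w$ to be below $w'$ if $\alpha w\beta\in\mathcal{L}$ implies $\alpha w'\beta\in\mathcal{L}$ for all words $\alpha,\beta$. The associated ordered monoid is the syntactic monoid of $\mathcal{L}$, and so it is finite. It is positively ordered and satisfies $R$, and in it $u$ is not below $v$. By (a) it is realized by projection functors. This proves necessity.

For finite $R$ we search in parallel for a derivation of $u\preceq_Rv$ and for a finite positively ordered monoid which satisfies $R$ and in which $u$ is not below $v$. Exactly one of the two searches succeeds.
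\end{proof}

\end{document}
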